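\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\cal E}}

\begin{document}

\title{Exact drift of charged particles near a weakly magnetized
Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded motion of a charged particle around a Schwarzschild
black hole in an asymptotically uniform magnetic field. Frolov and Shoom
found that equatorial trajectories can have curls, and computed their
drift for small oscillations about a circular orbit. We treat the drift
without approximation and in three dimensions, where the motion can be
chaotic. For positive generalized angular momentum we construct an
explicit azimuth of the guiding center. We prove that it strictly grows
along every bounded trajectory whose energy does not exceed the rest
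energy, for any field strength, amplitude and inclination. Hence a
gravitationally bound particle is either captured or circles the black
hole forever in the direction of its generalized angular momentum. In the
equatorial plane no restriction on the energy is needed. There, if the
product of the field and the angular momentum exceeds an explicit
threshold, we express the drift by convergent series with nonnegative
terms. We prove that the number of curls per revolution strictly decreases
with the energy and obeys an elementary upper bound, which is
asymptotically exact in a strong field. The threshold cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Accreting black holes are surrounded by magnetic fields, which are
expected to take part in the extraction of energy and the launching of
jets \cite{BZ}. Such fields are far too weak to change the geometry, but
they can dominate the motion of an electron or a proton. For a particle of
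charge $q$ and mass $m$ near a black hole of mass $M$, the effect of a
field $B$ is measured by
\be
b=\frac{qBM}{m}\,.
\ee
A proton near a black hole of ten solar masses in a field of $10^8$~G has
$b\approx5\times10^7$ \cite{FS}. The simplest model of this situation is a
Schwarzschild black hole in the asymptotically uniform test field of Wald
\cite{Wald}. Early work on its orbits can be found in \cite{GP,AG}.

Frolov and Shoom \cite{FS} classified the bounded equatorial trajectories
of this model. Let $\ell$ be the generalized angular momentum in units of
$2Mm$. For $\ell>0$ and above a critical field, the particle moves
backward during a part of each radial oscillation, so that its trajectory
has curls. They described the net effect as a forward drift and computed
it by linearizing the equations about a stable circular orbit. For $b\gg1$
they obtained the number of curls per revolution
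\be\label{N0}
N_0=8b^2\rho_*^{3/2}(\rho_*-1)^{3/2}\,,\qquad \rho_*=\sqrt{\ell/b}\,.
\ee

Curly and periodic equatorial orbits were studied further in
\cite{KST,Lim,S2}. Outside the equatorial plane numerical studies show
that the motion is in general chaotic \cite{AFS,KST,PKS}. Al Zahrani
\cite{AZ} recently found the precession rate of tilted, nearly circular
orbits for $b\ll1$. In the opposite regime one can use covariant
guiding-center theory, which gives the drift to first order in the
gyroradius \cite{Trent,JAS,Shen}. Exact guiding-center results exist in
flat space for fields with enough symmetry to make the motion integrable
\cite{Brizard,Hollas}. For the black hole, the results on the drift known
to us are either perturbative or numerical. The drift is a small
difference between long forward and backward displacements, and these
results do not establish even its sign for a general bounded trajectory.

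Here we obtain two results directly from the exact equations. First, we
find an angle that differs from the azimuth of the particle by less than
$\pi/2$ and grows monotonically. It proves that the drift is forward for
all $b>0$ and $\ell>0$, on all bounded equatorial trajectories and on all
bounded three-dimensional ones with $E\le m$, chaotic or not. A wide range
of higher energies is covered too. Second, for equatorial motion with
$8b\ell\ge1$ we find the drift at arbitrary amplitude. We prove that the
number $N$ of curls per revolution strictly decreases with the energy, and
that this can fail for any smaller value of $b\ell$. The estimate
\eqref{N0} turns out to be a strict upper bound on $N$, and we improve it
to a bound that is asymptotically exact at every energy.

Section II collects the equations of motion. The azimuth of the guiding
center is constructed in Sec.~III. Section IV gives a condition for
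capture, which is used in Sec.~V to prove the first result. Sections VI
and VII deal with equatorial motion and contain the second result, and
Sec.~VIII is a summary. The speed of light and Newton's constant are set
to one, and radiation reaction is neglected.

\section{Equations of motion}

\subsection{Dynamical equations}

We use the dimensionless variables of \cite{FS}. With $r_g=2M$, the radius
is $\rho=r/r_g$ and the proper time is $\sigma=\tau/r_g$. The metric and
the only nonzero component of the vector potential are
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\,,\qquad
f=1-\frac1\rho\,,\qquad A_\phi=\frac B2\,r^2\sin^2\theta\,.
\ee
The specific energy $\E=E/m>0$ and the generalized angular momentum
$\ell=L/(mr_g)$ are conserved. We orient $\phi$ so that $b>0$, denote
$d/d\sigma$ by a dot, and put
\be
s=\sin\theta\,,\quad c=\cos\theta\,,\quad R=\rho s\,,\quad
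v=\dot\rho\,,\quad u=\rho\dot\theta\,,\quad
w=\frac\ell R-bR\,,\quad S=\frac\ell R+bR\,.
\ee
In this notation the equations of motion \cite{AFS,AZ} become
\begin{align}
\dot\phi&=w/R\,,\label{phi}\\
\rho\dot v&=f\,(u^2+wS)-\frac{1+u^2+w^2}{2\rho}\,,\label{v}\\
\rho\dot u&=-uv+\frac cs\,wS\,,\label{u}\\
\E^2&=v^2+f\,(1+u^2+w^2)\,.\label{en}
\end{align}
The definitions also give
\be\label{kin}
\dot R=sv+cu\,,\qquad \dot w=-S\dot R/R\,,\qquad \dot S=-w\dot R/R\,.
\ee

If $\ell<0$, then $\dot\phi<-b$ and the direction of rotation is obvious.
We therefore take $\ell>0$. In this case
\be
S=\sqrt{w^2+k^2}>|w|\,,\qquad k=2\sqrt{b\ell}=2b\rho_*\,,
\ee
and the particle moves backward whenever $R>\rho_*$. We call a trajectory
\emph{bounded} if $\rho$ stays in a compact subinterval of $(1,\infty)$
for all real $\sigma$. A potential barrier between the particle and the
horizon is not required.

\subsection{Effective potential}

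In the equatorial plane $v^2=\E^2-U$, where $U=f(1+w^2)$. We need the
following facts from \cite{FS}. In the region $\rho>1$ the potential has
either no extrema or one maximum and one minimum, located at
$\rho_{\max}<\rho_{\min}<\rho_*$. The second case requires $\ell>1.66$.
Let $\E_{\max}^2$ and $\E_{\min}^2$ be the extremal values. For
$\E_{\min}<\E<\E_{\max}$ the radius oscillates between two simple turning
points $\rho_1<\rho_{\min}<\rho_2$. Backward motion occurs if and only if
\be
\E>\E_*=\sqrt{1-1/\rho_*}\,.
\ee
We denote by $\Delta\sigma$ the radial period and by $\Delta\phi$ the
change of $\phi$ during this period. The number of radial oscillations per
revolution is $N=2\pi/\Delta\phi$.

\section{Azimuth of the guiding center}

\subsection{Flat space-time}

Without gravity the transverse position $\zeta=Re^{i\phi}$ obeys
$\ddot\zeta=-2ib\dot\zeta$. The center of the Larmor circle is the fixed
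point
\be
\zeta+\frac{\dot\zeta}{2ib}=\frac{e^{i\phi}}{2b}\,(S-i\dot R)\,.
\ee
Its azimuth is $\phi-\arctan(\dot R/S)$. The radial equation in this case
is $\ddot R=S\dot\phi$. We extend this textbook construction to the black
hole by replacing $S$ with the coefficient of $\dot\phi$ in the exact
equation for $R$.

\subsection{Schwarzschild space-time}

Differentiation of $\dot R=sv+cu$ gives
$\rho\ddot R=s\rho\dot v+c\rho\dot u+cuv-su^2$. With
Eqs.~\eqref{phi}--\eqref{u} this becomes
\be\label{R}
\ddot R=A\dot\phi-\frac{R}{2\rho^3}(1+3u^2)\,,
\ee
where
\be\label{A}
A=S-\frac{R^2}{\rho^3}\Big(S+\frac w2\Big)=s^2K+c^2S\,,\qquad
K=fS-\frac{w}{2\rho}\,.
\ee
The derivative of $R^2/\rho^3$ is $(R/\rho^3)(2\dot R-3sv)$. Using
Eq.~\eqref{kin} we find
\begin{align}
\dot A&=-\dot R\dot\phi+\frac{R}{\rho^3}\Big[\dot R\Big(w+\frac S2\Big)
-(2\dot R-3sv)\Big(S+\frac w2\Big)\Big]\nonumber\\
&=-\dot R\dot\phi+\frac{3R}{2\rho^3}\big[(S+w)sv-Scu\big]\,.\label{Ad}
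\end{align}
Wherever $A>0$, we define the azimuth of the guiding center by
\be\label{Phi}
\Phi=\phi-\arctan\frac{\dot R}{A}\,,\qquad |\Phi-\phi|<\frac\pi2\,.
\ee
Then $(A^2+\dot R^2)\dot\Phi=(A^2+\dot R^2)\dot\phi-A\ddot R+\dot R\dot A$.
When Eqs.~\eqref{R} and \eqref{Ad} are substituted here, the terms with
$\dot\phi$ cancel. What remains is the exact law
\be\label{law}
\dot\Phi=\frac{R\,Q}{2\rho^3(A^2+\dot R^2)}\,,\qquad
Q=A+3\big[Ks^2u^2+(S+w)s^2v^2+w\,sc\,uv\big]\,.
\ee

This law does not yet fix the direction of the drift. The coefficients $K$
and $A$ can be negative near the horizon, and the last term of $Q$ has no
definite sign. We deal with these two points in turn.

\section{Capture by the black hole}

We now show that a bounded trajectory never enters the region $K\le0$. Let
\be
j=\sqrt{u^2+w^2}\,,\qquad T=\frac{j}{\sqrt{j^2+k^2}}<1\,.
\ee
Equations \eqref{u} and \eqref{kin} give
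\be\label{j}
\frac{d(j^2)}{d\sigma}=-\frac{2v}{\rho}\,(u^2+wS)\,,
\ee
which is equivalent to the evolution law of the polar quasi-invariant in
\cite{AZ}. By the Cauchy--Schwarz inequality,
\be\label{CS}
|u^2+wS|\le j\sqrt{u^2+S^2}=j\sqrt{j^2+k^2}\,.
\ee
Hence, for $j>0$,
\be\label{Td}
|\dot T|=\frac{k^2\,|dj/d\sigma|}{(j^2+k^2)^{3/2}}
\le\frac{k^2|v|}{\rho\,(j^2+k^2)}\le|v|\,.
\ee

Consider the states outside the horizon for which
\be\label{danger}
T\ge2(\rho-1)\,.
\ee
They have $j>0$, $\rho<3/2$ and $f\sqrt{j^2+k^2}\le j/(2\rho)$. Equations
\eqref{v} and \eqref{CS} then give $\dot v\le-1/(2\rho^2)<-2/9$. Suppose
that Eq.~\eqref{danger} holds at a moment when $v\le0$. Immediately
afterwards $v<0$. As long as $v<0$, the difference $T-2(\rho-1)$ grows, by
Eq.~\eqref{Td}. As long as this difference is nonnegative, $\dot v<-2/9$.
Both conditions therefore persist, and the particle reaches the horizon in
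a finite proper time.

Equations \eqref{v} and \eqref{u} are invariant under
$(\sigma,v,u)\to(-\sigma,-v,-u)$. So if Eq.~\eqref{danger} holds at a
moment when $v\ge0$, the trajectory meets the horizon in the past. It
follows that $T<2(\rho-1)$ everywhere on a bounded trajectory. Since
$|w|/S\le T$, we conclude that \emph{on every bounded trajectory, of any
energy,}
\be\label{key}
|w|<2(\rho-1)S\,,\qquad K>\frac{|w|-w}{2\rho}\ge0\,,\qquad A>0\,.
\ee
In particular, $\Phi$ is defined along the whole trajectory.

\section{Drift of bounded trajectories}

\subsection{Direction of the drift}

Let $\Gamma=\E/\sqrt f$ be the Lorentz factor measured by a static
observer. Consider a bounded trajectory with arbitrary $b>0$ and $\ell>0$
that satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] it lies in the equatorial plane;
\item[(b)] $\E\le1$;
\item[(c)] $\Gamma^2\le1+\sqrt{8b\ell}$ at all its points.
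\end{itemize}
We shall prove that \emph{at every moment}
\be\label{main}
\dot\Phi\ge\frac{R\,A}{8\rho^3(A^2+\dot R^2)}>0\,.
\ee

Both $K$ and $S+w$ are positive. Completing the square in
Eq.~\eqref{law}, either in $v$ or in $u$, we get
\be
Q\ge A-\frac34\,c^2\mu\,,\qquad
\mu=\min\Big\{\frac{w^2u^2}{S+w}\,,\ \frac{w^2v^2}{K}\Big\}\,.
\ee
In case (a) we have $c=0$, so $Q\ge A$. In the other two cases it is
enough to show that $\mu\le S$. Indeed, $c^2S\le A$ by Eq.~\eqref{A}, and
then $Q\ge A/4$, which is Eq.~\eqref{main}.

In case (b), Eq.~\eqref{en} gives $v^2+f(u^2+w^2)\le1/\rho$. Thus
$v^2\le1/\rho$ and $u^2\le1/(\rho-1)$. If $w\ge0$, the first inequality in
\eqref{key} gives $wu^2<2S$. Since $w/(S+w)<1/2$, we obtain $\mu<S$. If
$w<0$, the second inequality in \eqref{key} gives $K>|w|/\rho$, so that
$\mu\le w^2v^2/K<|w|<S$.

In case (c) we have $u^2+w^2\le\Gamma^2-1\le\sqrt{8b\ell}$. Therefore
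\be
w^2u^2\le\tfrac14(u^2+w^2)^2\le2b\ell
<2b\ell+\frac{2\ell^2}{R^2}=S(S+w)\,,
\ee
and again $\mu<S$. This completes the proof of Eq.~\eqref{main}.

The drift cannot die out with time. On a bounded trajectory
Eq.~\eqref{en} bounds $u$, $v$ and $w$, and the bound on $w$ keeps $R$
away from zero. The closure of the trajectory in the space
$(\rho,\theta,v,u)$ is therefore compact. Each point of the closure lies
on a bounded trajectory that obeys the same condition (a), (b) or (c). The
lower bound in Eq.~\eqref{main} is thus continuous and positive on the
closure, and has a minimum $\Omega>0$ there. With Eq.~\eqref{Phi} we
obtain
\be\label{drift}
\phi(\sigma_2)-\phi(\sigma_1)>\Omega\,(\sigma_2-\sigma_1)-\pi
\qquad\text{for all }\sigma_2>\sigma_1\,.
\ee
\emph{The azimuth of the particle grows at least linearly, and it never
falls back by as much as half a turn.} No integral of motion other than
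$\E$ and $\ell$ was used, so this applies to chaotic trajectories.

For $\E<1$ boundedness need not be assumed. Equation \eqref{en} gives
$\rho\le1/(1-\E^2)$. Equations \eqref{v} and \eqref{CS}, together with
$j\sqrt{j^2+k^2}\le j^2+k^2/2$, give
\be
\rho^2\dot v\le\Big(\rho-\frac32\Big)j^2+\frac{(\rho-1)k^2-1}{2}\le-\frac14
\qquad\text{for}\quad \rho-1\le\frac12\min\{1,k^{-2}\}\,.
\ee
A particle that has $v\le0$ in this layer is captured. One that is never
captured thus stays outside the layer after some moment. Its set of limit
points for $\sigma\to+\infty$ is compact and consists of bounded
trajectories of type (b). In a neighborhood of this set $A$ and $\dot\Phi$
have positive lower bounds, and the particle eventually remains in that
neighborhood. Consequently, \emph{every particle with $\E<1$ and $\ell>0$
either falls into the black hole or has
$\liminf_{\sigma\to+\infty}\phi/\sigma>0$.}

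In case (a), Eq.~\eqref{main} shows that $\Delta\phi>0$. For $\E>\E_*$,
count $\phi$ from a point where $\rho=\rho_2$. It is negative just after
this point and equals $\Delta\phi/2$ half a period later, so it vanishes
in between. By reflection symmetry the trajectory crosses itself there.
Each backward arc thus belongs to a closed curl, and $N$ is the number of
curls per revolution.

\subsection{Strong magnetic field}

Condition (c) is mild. For $b\approx5\times10^7$ and $\rho_*>1$ it admits
Lorentz factors up to $10^4$. Moreover, for any fixed $\E$ and $\rho_*>1$
it holds on all bounded trajectories once $b$ is large enough. To see
this, use $R\le\rho$ and Eq.~\eqref{key} to write
\be
2(\rho-1)>\frac wS=\frac{\rho_*^2-R^2}{\rho_*^2+R^2}
\ge\frac{\rho_*^2-\rho^2}{\rho_*^2+\rho^2}\,.
\ee
Hence $f$ has a positive lower bound that depends only on $\rho_*$, and
$\Gamma$, $u$, $v$, $w$ are bounded independently of $b$, while
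$b\ell=b^2\rho_*^2\to\infty$.

In the same limit $S=k+O(b^{-1})$, $R=\rho_*+O(b^{-1})$ and $A=hk+O(1)$,
where $h=1-s^2/\rho\ge f$. Integration of Eq.~\eqref{law} gives
\be\label{strong}
\phi(\sigma_2)-\phi(\sigma_1)=\frac{1+O(b^{-1})}{4b}
\int_{\sigma_1}^{\sigma_2}\frac{h+3s^2(v^2+fu^2)}{\rho^3h^2}\,d\sigma
+O(b^{-1})\,,
\ee
where the integral is taken along the exact trajectory. The leading term
is of the order described by guiding-center theory \cite{Trent,JAS}. Here
the error constants depend only on $\E$ and $\rho_*$. They are the same
for all bounded trajectories and for arbitrarily long time intervals.

\section{Exact solution for the equatorial drift}

We turn to equatorial trajectories with $\E_{\min}<\E<\E_{\max}$. Unless
stated otherwise, we assume from now on that
\be\label{thr}
8b\ell\ge1\,,\qquad\text{that is,}\qquad k^2\ge\tfrac12\,.
\ee
Because $\ell>1.66$, this includes all such trajectories when $b\ge0.08$.

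As the radial variable we take
\be
x=\frac wS=\frac{\rho_*^2-\rho^2}{\rho_*^2+\rho^2}\,,\qquad
w=\frac{kx}{\sqrt{1-x^2}}\,,\qquad
\frac{d\rho}{\rho}=-\frac{dx}{1-x^2}\,,
\ee
and we introduce
\be
\gamma=\frac{\E}{\E_*}\,,\qquad p=\frac{\gamma^2-1}{k^2}\,,\qquad
\lambda=\frac1{\rho_*-1}\,,\qquad D(x)=\sqrt{\frac{1+x}{1-x}}-1\,.
\ee
On a curly trajectory $\gamma$ is the Lorentz factor at $\rho=\rho_*$.
Since $f=\E_*^2(1-\lambda D)$, we have $\E^2-U=\E_*^2k^2F/(1-x^2)$, where
\be\label{F}
F(x)=p\,(1-x^2)-x^2+H(x)\,,\qquad
H(x)=\frac{\lambda}{k^2}\,D(x)\big[1+(k^2-1)x^2\big]\,.
\ee
The turning points $\rho_2$ and $\rho_1$ correspond to simple zeros
$x_-<x_+$ of $F$, and $x_+>0$ because $\rho_1<\rho_*$. Substituting into
$d\sigma=|d\rho|/\sqrt{\E^2-U}$ and $d\phi=w\,d\sigma/\rho$, we find
\be\label{per}
\Delta\phi=\frac{2\pi I_1}{\E_*}\,,\qquad
\Delta\sigma=\frac{\pi(I_0-I_1)}{b\,\E_*}\,,\qquad
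I_\nu=\frac1\pi\int_{x_-}^{x_+}\frac{x^\nu\,dx}{(1-x^2)\sqrt F}\,.
\ee
The number of curls and the mean angular velocity are therefore
\be\label{NI}
N=\frac{\E_*}{I_1}\,,\qquad
\langle\dot\phi\rangle=\frac{2b\,I_1}{I_0-I_1}\,.
\ee

The advantage of the variable $x$ lies in the signs of the Taylor
coefficients. Let $\beta_n=4^{-n}\binom{2n}{n}$, so that
$(1-z)^{-1/2}=\sum\beta_nz^n$. The coefficients of
$D=(1+x)(1-x^2)^{-1/2}-1$ are $D_n=\beta_{\lfloor n/2\rfloor}$ for
$n\ge1$. Those of $H$ are
\be\label{Hn}
H_1=\frac{\lambda}{k^2}\,,\quad H_2=\frac{\lambda}{2k^2}\,,\quad
H_3=\frac{\lambda}{k^2}\Big(k^2-\frac12\Big)\,,\quad
H_n=\frac{\lambda}{k^2}\big[D_n+(k^2-1)D_{n-2}\big]\quad(n\ge4)\,.
\ee
For $n\ge4$ we have $D_n/D_{n-2}\ge3/4$. Under condition \eqref{thr},
therefore, $H_3\ge0$ and all the other $H_n$ with $n\ge1$ are positive.

Put $x_0=\max\{0,x_-\}$ and $y=x-x_0$, and write
\be
F=G(y)-(1+p)\,y^2\,,\qquad
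G(y)=\sum_{n\ge0}G_ny^n=F(x_0)+F'(x_0)\,y
+\sum_{n\ge2}\frac{H^{(n)}(x_0)}{n!}\,y^n\,.
\ee
The series converges for $|y|<1-x_0$, and all $G_n$ are nonnegative. For
$n\ge2$ this follows from $x_0\ge0$ and Eq.~\eqref{Hn}, which also show
that $G_4>0$. Next, $G_0\ge0$ because $x_0$ lies in $[x_-,x_+)$. Finally
$G_1>0$, since it is either $H_1$ or the slope of $F$ at the simple zero
$x_-$.

Choose $\delta>0$ such that $x_0+\delta<1$ and $F(x_0+\delta)<0$. Any
point $x_0+\delta$ slightly beyond $x_+$ will do. On the complex circle
$|y|=\delta$ we then have
\be\label{rou}
|G(y)|\le G(\delta)<(1+p)\,\delta^2\,.
\ee
In particular $1+p>0$, and $F(x_0-\delta)<0$, so that both $x_-$ and $x_+$
are inside the circle. By Rouch\'e's theorem $F$ has no other zeros there.
As in Sommerfeld's evaluation of the Kepler action integral \cite{Gold},
we can thus open the integral over $[x_-,x_+]$ into the circle:
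\be\label{cont}
I_\nu=\frac1{2\pi i}\oint_{|y|=\delta}
\frac{x^\nu\,dy}{(1-x^2)\sqrt{-F}}\,,\qquad
\sqrt{-F}=\sqrt{1+p}\;y\,\Big[1-\frac{G}{(1+p)y^2}\Big]^{1/2}\,.
\ee
By Eq.~\eqref{rou} the binomial expansion converges uniformly on the
circle. Denoting by $[y^n]$ the coefficient of $y^n$, we obtain
\be\label{series}
I_\nu=\sum_{n\ge0}\frac{\beta_n}{(1+p)^{n+1/2}}\,
[y^{2n}]\,\frac{x^\nu\,G^n}{1-x^2}\,.
\ee
\emph{Equations \eqref{NI} and \eqref{series} give the drift and the
number of curls at every amplitude below the top of the barrier.} All
terms are nonnegative, and the series converges at least geometrically,
with ratio $G(\delta)/[(1+p)\delta^2]$. For $\E\ge\E_*$ we have $x_0=0$
and $G=p+H$, so that the turning points need not be known. In this case
\be\label{first}
I_1=\frac{H_1}{2(1+p)^{3/2}}
+\frac{3\,[\,p\,(H_1+H_3)+H_1H_2\,]}{4(1+p)^{5/2}}+\dots\,.
\ee

\section{Number of curls}

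\subsection{Dependence on the energy and the field}

We shall show that \emph{under condition \eqref{thr}, for all
$\E_{\min}<\E<\E_{\max}$,}
\be\label{mono}
\Big(\frac{\partial N}{\partial\E}\Big)_{b,\ell}<0\,,\qquad
\Big(\frac{\partial N}{\partial b}\Big)_{\E,\rho_*}>0\,.
\ee

After a small change of the parameters the two simple zeros remain the
only zeros inside the same circle. We can therefore differentiate
Eq.~\eqref{cont} with the contour fixed. For the derivative $\partial$
with respect to any parameter,
\be\label{der}
\partial I_1=\frac1{4\pi i}\oint\frac{g\,dy}{(-F)^{3/2}}
=\frac12\sum_{n\ge0}\frac{(2n+1)\beta_n}{(1+p)^{n+3/2}}\,
[y^{2n+2}]\big(g\,G^n\big)\,,\qquad g=\frac{x\,\partial F}{1-x^2}\,.
\ee

At fixed $b$ and $\ell$ the energy enters only through $p$, and
$\partial_pF=1-x^2$. Thus $g=x_0+y$, and every term in Eq.~\eqref{der} is
nonnegative. The term $n=2$ is positive, because it contains $G_1G_4$.
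This proves the first inequality.

For the second one we write, with $\kappa=k^{-2}=(2b\rho_*)^{-2}$,
\be\label{Fk}
F=\kappa\,(1-x^2)(\gamma^2-1+\lambda D)-x^2(1-\lambda D)\,.
\ee
At fixed $\E$ and $\rho_*$ only $\kappa$ varies, and
$g=x\,(\gamma^2-1+\lambda D)$. The second factor equals $(\E^2-f)/\E_*^2$.
It is nonnegative at $x_0$, since the particle visits this point, and all
its derivatives there are positive. Every term in Eq.~\eqref{der} is again
nonnegative, and the term $n=0$ is positive. Hence
$\partial_\kappa I_1>0$, which completes the proof of Eq.~\eqref{mono}.

As $\E\to\E_{\min}$, the number $N$ tends to the ratio of the radial and
azimuthal frequencies of the linearized motion studied in \cite{FS}. As
$\E\to\E_{\max}$, the particle spends an unboundedly long time near
$\rho_{\max}$, where $\dot\phi>0$, and $N\to0$. Each intermediate value is
taken at exactly one energy. In particular, for given $b$ and $\ell$ every
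rational $N$ in this range corresponds to exactly one closed trajectory,
up to rotations.

In the second inequality it matters that $\rho_*$, that is $L/B$, is
fixed. Suppose instead that we start from a curly trajectory and raise $b$
at fixed $\E$ and $\ell$. Then $\E_*$ decreases and the curls persist, but
the barrier height $\max_{1\le\rho\le\rho_*}U$ decreases continuously and
vanishes as $b\to\ell$. It reaches $\E^2$ at a finite field, where
$N\to0$. The growth of the number of curls with the field, found in
\cite{FS}, is thus an exact law at fixed $L/B$ but not at fixed $L$.

\subsection{Upper bound}

Let $\E\ge\E_*$, so that $p\ge0$. At $p=0$, Eq.~\eqref{first} gives
$I_1>H_1/2$. Keeping only the term $n=1$ in Eq.~\eqref{der} gives
$\partial_pI_1\ge\frac34H_3(1+p)^{-5/2}$. After integration,
\be
I_1>\frac{H_1}{2}+\frac{H_3}{2}\big[1-(1+p)^{-3/2}\big]\,.
\ee
The quantity $2\E_*/H_1$ is precisely $N_0$ of Eq.~\eqref{N0}. Therefore
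\emph{every curly trajectory with $8b\ell\ge1$ satisfies}
\be\label{bound}
N<\frac{N_0}{1+\big(k^2-\frac12\big)\big[1-(1+p)^{-3/2}\big]}\le N_0\,.
\ee

This bound is asymptotically exact. Fix $\gamma\ge1$ and $\rho_*$, and let
$\kappa\to0$. By Eq.~\eqref{Fk} we can use in Eq.~\eqref{cont} a fixed
circle $|x|=\delta$ with $\lambda D(\delta)<1$, so the integrals are
analytic in $\kappa$ near zero. At $\kappa=0$ we have
$\sqrt{-F}=x\sqrt{1-\lambda D}$, and the residues at $x=0$ give
\be
I_0=1\,,\qquad I_1=0\,,\qquad
\partial_\kappa I_1=\frac12\,[x^1]\,
\frac{\gamma^2-1+\lambda D}{(1-\lambda D)^{3/2}}
=\frac\lambda4\,(3\gamma^2-1)\,.
\ee
Consequently,
\be\label{asym}
N=\frac{2N_0}{3\gamma^2-1}\,\big[1+O(b^{-2})\big]\,,\qquad
\langle\dot\phi\rangle=\frac{3\gamma^2-1}{8b\rho_*^2(\rho_*-1)}\,
\big[1+O(b^{-2})\big]\,.
\ee
The denominator in Eq.~\eqref{bound} tends to the same factor
$(3\gamma^2-1)/2$. At $\gamma=1$ we recover the result of \cite{FS}. For
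$\gamma>1$ the factor is $\gamma^2+(\gamma^2-1)/2$, the sum of the
gravitational and gradient drifts familiar from guiding-center theory
\cite{Trent}.

We can also write $N_0=8\ell^2\rho_*^{-1}(1-\rho_*^{-1})^{3/2}$. At fixed
$\ell$ this is largest at $\rho_*=5/2$. For all fields allowed by
Eq.~\eqref{thr}, the number of curls is thus limited by the angular
momentum alone:
\be\label{univ}
N<\frac{16}{5}\Big(\frac35\Big)^{3/2}\ell^2\approx1.49\,\ell^2\,.
\ee
Equation \eqref{asym} with $\rho_*=5/2$ and $\gamma\to1$ shows that the
constant is the best possible.

\subsection{Weak gravitational field}

It remains to show that the threshold \eqref{thr} cannot be lowered. Fix
any $k^2<1/2$ and let $\rho_*\to\infty$, so that $\lambda\to0$. For small
$\lambda$ and small $p\ge0$ we have $|p+H|<(1+p)/4$ on the circle
$|x|=1/2$. Then $F$ has two zeros inside it. They are real and distinct,
since $F(0)\ge0$, $F'(0)>0$ and $F(\pm1/2)<0$. A bounded trajectory
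therefore exists, and Eq.~\eqref{der} holds with $x_0=0$. At $p=0$ it
gives
\be
\partial_pI_1=\frac34H_3+O(\lambda^2)
=\frac{3\lambda}{4k^2}\Big(k^2-\frac12\Big)+O(\lambda^2)<0\,.
\ee
Thus \emph{for every value $0<8b\ell<1$ there are curly trajectories whose
number of curls grows with the energy.} Their drift is still forward, by
Eq.~\eqref{main}.

\section{Summary}

We have analyzed the drift of a charged particle around a weakly
magnetized Schwarzschild black hole without expanding in the amplitude,
the inclination or the field. The angle \eqref{Phi} obeys the exact law
\eqref{law}. Combined with a condition for capture, this law shows that
for $\ell>0$ the angle strictly grows on all bounded equatorial
trajectories, on all bounded trajectories with $E\le m$, and on those of
higher energy with $\Gamma^2\le1+\sqrt{8b\ell}$. A gravitationally bound
particle that avoids capture therefore circles the black hole in the
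direction of its generalized angular momentum, however irregular its
motion is.

For equatorial motion with $8b\ell\ge1$ the drift is given at all
amplitudes by the series \eqref{series}. The number of curls strictly
decreases with the energy and, at fixed $E$ and $L/B$, strictly grows with
the field. It obeys the bounds \eqref{bound} and \eqref{univ}, both of
which are sharp in the strong-field limit. The constant in the condition
$8b\ell\ge1$ is optimal for monotonicity in the energy.

Our proof of forward drift does not cover nonequatorial trajectories with
$E>m$ whose Lorentz factor exceeds the above limit. Such particles have
enough energy to escape along the field. Whether those that remain bounded
always drift forward is left open.

\end{document}
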